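# Relaxation and condensation of Bogoliubov quasiparticles in a trapped Bose gas far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamović-Tomasović and Griffin derived a kinetic equation for the quasiparticles of a trapped Bose gas at low temperatures. We study its nonlinear long-time behavior for distributions of arbitrary size and shape, with the exact Bogoliubov spectrum and coherence factors and a fixed Thomas-Fermi condensate. We prove that, on the orbits that meet the condensate, every solution that exists for all times converges to a Planck distribution at rest. In an axisymmetric trap, any angular momentum on these orbits therefore ends up in modes of diverging occupation. In a uniform gas we find a sharp critical momentum density, equal to $(mk_BT)^2/9\hbar^3$ at low temperature. Above it, the excess momentum condenses at $\mathbf p=0$. Global existence for the original equation remains open, so we also prove bounds that hold on any interval of existence. With an arbitrarily high cutoff on the collision rates, solutions exist for all times and the limit theorems are unconditional.

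## I. INTRODUCTION

Well below the transition temperature, the thermal excitations of a dilute trapped Bose gas are Bogoliubov quasiparticles. Their most frequent collisions are those in which one quasiparticle splits into two, or two merge into one. Imamović-Tomasović and Griffin (ITG) [1] showed that the distribution $f(\mathbf p,\mathbf R,t)$ then obeys ($\hbar=k_B=1$)

$$
\left[\partial_t+\nabla_{\mathbf p}(E+\mathbf v_s\cdot\mathbf p)\cdot\nabla_{\mathbf R}-\nabla_{\mathbf R}(E+\mathbf v_s\cdot\mathbf p)\cdot\nabla_{\mathbf p}\right]f=C_{12}[f]. \tag{1}
$$

Here $E$ is the local quasiparticle energy and $\mathbf v_s$ the superfluid velocity. This extended to a trap the equation of Eckern [2] and of Kirkpatrick and Dorfman [3], and to low temperatures the theory of Zaremba, Nikuni and Griffin [4]. ITG checked that a drifting Bose distribution makes $C_{12}$ vanish, and that the equilibrium profiles can oscillate rigidly. These checks leave open what happens to a gas prepared in any other state.

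Later work on this question has needed symmetry, small amplitude or a simplified model. For a uniform gas with an isotropic distribution, global solutions were constructed in Refs. [5,6], and Gaussian lower bounds were proved in Ref. [7]. Convergence to equilibrium is known for linearized [8] and discrete [9] versions of the equation. Space-dependent models have been treated near equilibrium [10,11]. Condensation and entropy methods for three-wave kinetic equations are studied in Ref. [12]. To our knowledge, no relaxation theorem was available for the nonlinear equation (1) in a trap.

In this paper we prove such a theorem with no assumption of symmetry, smallness or uniform pointwise bounds. We also show that the local equilibrium assumed by ITG often cannot hold the conserved quantities. In a uniform gas this happens above a critical momentum. In an axisymmetric trap it happens for every nonzero angular momentum. In both cases we prove that the kinetic equation drives a finite amount of the conserved quantity into a vanishing volume of phase space. Throughout, the condensate is prescribed and $C_{22}$ collisions are omitted.

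Several ideas come from earlier work. Combining entropy production with compactness is the method of Desvillettes and Lions for the classical Boltzmann equation [13]. The classification of local equilibria that survive in a trap goes back to Boltzmann (see Ref. [14]). The role of orbits that meet the collision region is known for the linear Boltzmann equation [15]. Singular entropy maximizers appear in Refs. [16,17], and Lu [18] proved long-time concentration for an isotropic gas of atoms. Condensation of excitations with finite momentum at the Landau velocity is discussed in Ref. [19].

In Section II, we define the problem. In Section III, we show that small entropy production forces local equilibrium. In Section IV, we show that it also makes collisions negligible compared with streaming. These results are combined in Section V to prove relaxation in a trap. Section VI treats angular momentum and the Kohn mode, and Section VII the uniform gas. Solutions are constructed in the Appendix.

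## II. KINETIC EQUATION AND COLLISION INTEGRAL

Let $U(\mathbf R)$ be a harmonic trap with arbitrary frequencies. The condensate is at rest in the ellipsoid $\Omega=\{U<\mu\}$, with $\lambda\equiv gn_c=\mu-U$ and local sound speed $c=\sqrt{\lambda/m}$. With $\epsilon=p^2/2m$,

$$
E=\sqrt{\epsilon^2+2\lambda\epsilon}\ \ \text{in }\Omega,\qquad E=\epsilon+U-\mu\ \ \text{outside }\Omega. \tag{2}
$$

Equation (1) becomes

$$
(\partial_t+\mathcal L)f=C_{12}[f],\qquad \mathcal L=\nabla_{\mathbf p}E\cdot\nabla_{\mathbf R}-\nabla_{\mathbf R}E\cdot\nabla_{\mathbf p}, \tag{3}
$$

with $C_{12}=0$ outside $\Omega$. For a uniform gas, $\lambda=\mu$ and the variable $\mathbf R$ is dropped. In estimates we measure energies in units of $\mu$.

In the region $E>0$, the vector field $\mathcal L$ is divergence free and smooth apart from a jump in the force at the condensate surface. It is therefore locally of bounded variation. By Ambrosio's theorem [20], it has an almost everywhere defined, volume-preserving flow, and bounded weak solutions of $(\partial_t+\mathcal L)u=0$ are constant along this flow.

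We denote by $\mathcal A$ the union of the orbits that enter $\Omega$. It is invariant under the flow and under $\mathbf p\to-\mathbf p$. Outside $\mathcal A$ the quasiparticles never collide, so all conserved quantities and entropies below refer to $\mathcal A$.

We label a collision so that $\mathbf p_3=\mathbf p_1+\mathbf p_2$ and $E_3=E_1+E_2$, and call such a triple a triad. The collision integral is

$$
\begin{aligned}
\int d\mathbf p\,\varphi\,C_{12}&=\int d\Gamma\,\sigma J\,(\varphi_3-\varphi_1-\varphi_2),\\
J&=f_1f_2-f_3(1+f_1+f_2),\\
d\Gamma&=\kappa\lambda A^2\,\delta(E_3-E_1-E_2)\,d\mathbf p_1d\mathbf p_2 .
\end{aligned} \tag{4}
$$

The ITG equation has $\sigma=1$. The value of the constant $\kappa>0$ plays no role. In terms of $q=(u-v)^2=\epsilon/E$, the ITG amplitude is

$$
A=\frac{3q_1q_2q_3+q_1+q_2-q_3}{2\sqrt{q_1q_2q_3}},\qquad \frac32\le\frac{A}{\sqrt{q_1q_2q_3}}\le\frac92 . \tag{5}
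$$

The bounds are proved in the Appendix.

Since $E/p$ is strictly increasing, any $E_1,E_2>0$ determine a nondegenerate triangle of momenta. A triad is specified by $E_1$, $E_2$ and a rotation $O$ of this triangle. With $\rho=p\,dp/dE$ and normalized Haar measure $dO$,

$$
d\Gamma=8\pi^2\kappa\lambda A^2\rho_1\rho_2\rho_3\,dE_1dE_2\,dO . \tag{6}
$$

Alternatively, we may fix one momentum $\mathbf p_i$, the energy of another, and the azimuth $\phi$ about $\mathbf p_i$. Using $mq\le\rho\le2mq$ and $q/p=(p^2+4m\lambda)^{-1/2}$, we find

$$
d\Gamma=w_i\,d\mathbf p_i\,dE_j\,\frac{d\phi}{2\pi},\qquad w_i\asymp\frac{\lambda\,q_j^2q_k^2}{\sqrt{E_i+\lambda}} . \tag{7}
$$

The symbol $\asymp$ denotes two-sided bounds with constants independent of $\lambda\le1$. In particular, $w_i$ is bounded.

Along with $\sigma=1$ we consider, for any $\Lambda\ge1$, the cutoff

$$
\sigma_\Lambda=\min\{1,e^{\Lambda-E_3}\}\,\min\left\{1,\frac{\Lambda}{[2\max(f_1,f_2)-f_3]_+}\right\}. \tag{8}
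$$

It equals one whenever $E_3\le\Lambda$ and $f_1,f_2\le\Lambda/2$. It changes neither the conservation laws nor the equilibria. In all cases $\sigma_1\le\sigma\le1$, and no constant in Sections III–VII depends on $\Lambda$.

It is convenient to use the bounded variable $z=f/(1+f)$ and the abbreviations

$$
\Pi=\prod_{i=1}^3(1+f_i),\qquad \Delta=|z_1z_2-z_3|,\qquad z_*=\max(z_1z_2,z_3). \tag{9}
$$

Then $J=\Pi(z_1z_2-z_3)$. The entropy and its production rate are

$$
\begin{aligned}
S&=\int_{\mathcal A}s(f),& s(f)&=(1+f)\ln(1+f)-f\ln f,\\
D&=\int_\Omega d\mathbf R\int d\Gamma\,\mathfrak d,& \mathfrak d&=\sigma J\ln\frac{z_1z_2}{z_3}.
\end{aligned} \tag{10}
$$

Since $\ln(a/b)\ge(a-b)/a$ for $a>b$, we have $\mathfrak d\ge\sigma J^2/(\Pi z_*)$. Since also $\sigma\Pi\ge\frac12e^{-E_3}$, it follows that

$$
(\sigma J)^2\le\mathfrak d\,\Pi z_*,\qquad \sigma|J|\Delta\le\mathfrak d,\qquad \Delta^2\le2e^{E_3}\mathfrak d . \tag{11}
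$$

For every $\eta>0$, maximizing $s(f)-\eta Ef$ gives

$$
s(f)\le\eta Ef-\ln(1-e^{-\eta E}). \tag{12}
$$

The last term is integrable over phase space. Hence $S$ is bounded by a constant $S_{\max}$ that depends only on the energy. Moreover, $s(f)$ is uniformly integrable and has uniformly small tails when the energy is bounded.

By a *solution* we mean a function $f\ge0$ with three properties.

(i) The energy $\mathcal E=\int_{\mathcal A}Ef$ is finite and constant. The momentum of a uniform gas, and the angular momentum about a symmetry axis of the trap, are constant.

(ii) $S(t_2)-S(t_1)\ge\int_{t_1}^{t_2}D\,dt$ for $t_1<t_2$.

(iii) Let $H(f)$ be smooth and constant for large $f$. Let $\varphi(\mathbf p,\mathbf R,t)$ be smooth with compact support in $E>0$, and put $\psi=\varphi H'(f)$. Then

$$
\left[\int\varphi H(f)\right]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!dt\int H(f)(\partial_t+\mathcal L)\varphi=\int_{t_1}^{t_2}\!dt\int_\Omega d\mathbf R\int d\Gamma\,\sigma J(\psi_3-\psi_1-\psi_2). \tag{13}
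$$

This is the renormalized form of (3), in the sense of Ref. [21]. It allows $f$ to be unbounded. The Appendix proves the following.

**Proposition 1.** *Let $N$ be sufficiently large, and let $f_0\ge0$ have finite norm*

$$
\|f_0\|=\operatorname{ess\,sup}\,(1+E)^Nf_0 . \tag{14}
$$

*For $\sigma=1$ there is a solution with initial value $f_0$ on an interval $[0,t_*)$. Either $t_*=\infty$ or $\|f(t)\|\to\infty$ as $t\to t_*$. For $\sigma=\sigma_\Lambda$ there is a solution for all $t\ge0$.*

## III. LOCAL EQUILIBRIUM SOLUTION

In this section we fix $\lambda>0$ and consider any sequence $f_n(\mathbf p)\ge0$ with $\int d\Gamma\,\mathfrak d_n\to0$. We show that a subsequence converges strongly to a drifting Planck distribution. All local statements refer to compact subsets of $\mathbf p\ne0$.

We first show that two members of a triad decorrelate. If $a_n\rightharpoonup a$ and $b_n\rightharpoonup b$ weakly in $L^2_{\rm loc}$, then

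$$
\int d\Gamma\,\omega(E_1,E_2)\,a_n(\mathbf p_i)b_n(\mathbf p_j)\to\int d\Gamma\,\omega\,a(\mathbf p_i)b(\mathbf p_j),\qquad i\ne j, \tag{15}
$$

for every bounded $\omega$ with compact support in $(0,\infty)^2$. To see this, let $a_\ell(E)$ be the component of $a$ in the spherical harmonics of degree $\ell$. Then

$$
\int dO\,a(\mathbf p_i)b(\mathbf p_j)=\sum_\ell P_\ell(\cos\theta_{ij})\,\langle a_\ell(E_i),b_\ell(E_j)\rangle , \tag{16}
$$

where $\theta_{ij}$ is the angle between the two momenta. After integration over $E_i$ and $E_j$, each term defines a Hilbert-Schmidt operator. On the support of $\omega$, $\sin\theta_{ij}$ is bounded below, and $|P_\ell(\cos\theta)|\le(2/\pi\ell\sin\theta)^{1/2}$. The sum thus converges in operator norm to a compact operator, which proves (15).

Choose a subsequence along which $z_n\rightharpoonup\bar z$ and $z_n^2\rightharpoonup y$. Test functions of $\mathbf p_i$ and $\mathbf p_j$ can be absorbed into $a_n$ and $b_n$. Hence (15) identifies the weak limit of a product of two bounded factors on the set of triads. By (11), $z_3-z_1z_2$ tends to zero locally in $L^2(d\Gamma)$, and so does its product with $z_1$. The two limits give

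$$
\bar z_3=\bar z_1\bar z_2,\qquad (y_1-\bar z_1^2)\,\bar z_2=0 \tag{17}
$$

for almost every triad.

Next we show that $\bar z$ is either zero almost everywhere or positive almost everywhere. Split a momentum $\mathbf p$ at random, choosing $E_1$ uniformly in $[E/3,2E/3]$ and the azimuth uniformly. Split both products again in the same way. The four resulting momenta $\mathbf r_j$ have a common probability law $\pi_{\mathbf p}$. By (17), for almost every $\mathbf p$ we have $\bar z(\mathbf p)=\prod_j\bar z(\mathbf r_j)$ with probability one.

Given the two successive energies, the angle between $\mathbf p$ and $\mathbf r_j$ has cosine

$$
\cos\theta\cos\theta'+\sin\theta\sin\theta'\cos\phi ,
$$

where $0<\theta,\theta'<\pi$ and $\phi$ is uniform. The two energies and the direction of $\mathbf r_j$ therefore have a joint probability density. At almost every point this density is continuous in $\mathbf p$. By Scheffé's lemma, $\pi_{\mathbf p}$ has a density that is continuous in $\mathbf p$ in the $L^1$ norm.

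It follows that $\pi_{\mathbf p}(\bar z>0)$ is a continuous function of $\mathbf p$. It equals one for almost every $\mathbf p$ with $\bar z(\mathbf p)>0$. It is at most $3/4$ for almost every $\mathbf p$ with $\bar z(\mathbf p)=0$, since then at least one of the four factors vanishes. The region $\mathbf p\neq0$ is connected, so only one case occurs.

If $\bar z=0$, the convergence is strong because $0\le z_n\le1$. If $\bar z>0$, then (17) gives $y=\bar z^2$, and the convergence is again strong.

In the second case, put $G=-\ln\bar z\ge0$. By Dini's theorem, on any compact set there is an $M$ with $\pi_{\mathbf p}(G>M)<1/4$. All four values $G(\mathbf r_j)$ are then at most $M$ with positive probability, so $G(\mathbf p)\le4M$. Thus $G$ is locally bounded and satisfies $G_3=G_1+G_2$.

To solve this equation, let $\mathbf n_i$ be the directions in a reference triangle, and let $Z_{\mathbf n}$ be the zonal harmonic of degree $\ell$ with axis $\mathbf n$. The equation holds for almost all rotations $O$. Schur orthogonality therefore gives, for each $\ell$,

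$$
G_\ell(E_3)\otimes Z_{\mathbf n_3}=G_\ell(E_1)\otimes Z_{\mathbf n_1}+G_\ell(E_2)\otimes Z_{\mathbf n_2}. \tag{18}
$$

There are three cases.

1) For $\ell\ge2$, the three zonal harmonics are linearly independent. On the great circle through the $\mathbf n_i$ they are proportional to $P_\ell(\cos(\alpha-\alpha_i))$, which contains each frequency $\ell,\ell-2,\dots,-\ell$ with nonzero coefficient. The first three frequencies give a Vandermonde system in the distinct numbers $e^{2i\alpha_i}$. Hence $G_\ell=0$.

2) For $\ell=1$, the only relation among the $\mathbf n_i$ is $p_3\mathbf n_3=p_1\mathbf n_1+p_2\mathbf n_2$. Hence $G_1(E)/p$ is independent of $E$.

3) For $\ell=0$, (18) is Cauchy's equation for a locally bounded function, so $G_0=\beta E$.

Thus $G=\beta E-\mathbf b\cdot\mathbf p$. The condition $G\ge0$ requires $|\mathbf b|\le\beta c$. We have proved:

**Lemma 1.** *If $\int d\Gamma\,\mathfrak d_n\to0$, a subsequence of $z_n$ converges in $L^2_{\rm loc}$ either to zero or to*

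$$
\bar z=\exp(-\beta E+\mathbf b\cdot\mathbf p),\qquad|\mathbf b|\le\beta c . \tag{19}
$$

The case $\beta=0$ corresponds to $f=\infty$. By Fatou's lemma, it cannot occur when the energy is bounded.

## IV. COLLISIONS AT SMALL ENTROPY PRODUCTION

We now bound the right-hand side of (13) by the entropy production. The difficulty is that the energy controls neither products of occupations on the set of triads nor the number of soft phonons.

Suppose that $f_i\le K$. Then

$$
\sigma|J|\le C_K\left(\mathfrak d+\sqrt{\mathfrak d\,h_i}\right), \tag{20}
$$

where $h_3=1+f_1+f_2$, $h_1=f_2+f_3$ and $h_2=f_1+f_3$.

To prove this, choose $K'$ with $[K'/(1+K')]^2>K/(1+K)$. If both other occupations exceed $K'$, then $\Delta$ is bounded below, and the second inequality of (11) applies. Otherwise $\Pi\le C_K(1+F)$, where $F$ is the larger of the other two occupations. For $i=1,2$ we also have $z_*\le F/(1+F)$. In each case $\Pi z_*\le C_Kh_i$, and the first inequality of (11) applies.

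Let $H'$ vanish for $f\ge K$, and let $\varphi$ be supported in $E_-\le E\le E_+$. We divide the triads into two classes.

1) Both $E_1$ and $E_2$ are at least $E_-/2$. We apply (20) to each $\psi_i$ separately. To integrate a term $f_j$ of $h_i$, we use (7) with $\mathbf p_j$ fixed and $E_i\in[E_-,E_+]$. The result is at most $C\int_{E\ge E_-/2}f\le C\mathcal E$. The constant term of $h_3$ has a finite integral.

2) One energy, say $E_1$, is below $E_-/2$. Then $\psi_1=0$. Only triads with $E_2,E_3\in[E_-/2,E_++E_-]$ contribute, and we write

$$
\psi_3-\psi_2=(\varphi_3-\varphi_2)H'(f_3)+\varphi_2\,[H'(f_3)-H'(f_2)] .
$$

In the first term, $|\varphi_3-\varphi_2|\le p_1\sup|\nabla_{\mathbf p}\varphi|$. By (20),

$$
\sigma|J|\,p_1\le C\left(\mathfrak d+\sqrt{\mathfrak d\,p_1^2(1+f_1+f_2)}\right).
$$

Since $p_1^2\le2mE_1$, the energy bounds the integral of $p_1^2(1+f_1+f_2)$.

The second term vanishes unless $\min(f_2,f_3)\le K$. The function $H'$ is Lipschitz in $z$, and $|z_3-z_2|\le\Delta+(1+f_1)^{-1}$. By (11),

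$$
\sigma|J|\,|z_3-z_2|\le\mathfrak d+\sqrt{\mathfrak d(1+f_2)(1+f_3)}\le\mathfrak d+C_K\sqrt{\mathfrak d(1+f_2+f_3)} .
$$

The energy again bounds the integral of $1+f_2+f_3$.

Put $\mathcal D=\int_{t_1}^{t_2}D\,dt$. The Cauchy-Schwarz inequality now gives:

**Lemma 2.** *The right-hand side of (13) converges absolutely and is at most*

$$
C\left(\sup|\varphi|+\sup|\nabla_{\mathbf p}\varphi|\right)\left(\mathcal D+\sqrt{(t_2-t_1)\mathcal D}\right), \tag{21}
$$

*where $C$ depends only on $H$, $E_\pm$ and a bound on $\mathcal E$.*

## V. RELAXATION IN A TRAPPED GAS

Consider solutions $f_n$ on intervals $[-t_n,t_n]$ with $t_n\to\infty$. Suppose that their energies are bounded and that $\int_{-t_n}^{t_n}D_n\,dt\to0$. We show that a subsequence of $f_n(0)$ converges on $\mathcal A$ to

$$
f_\beta=\frac1{e^{\beta E}-1},\qquad z_\beta=e^{-\beta E},
$$

for some $\beta\in(0,\infty]$, where $f_\infty=0$.

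The functions $z$ and $z^2$ are uniform limits of admissible functions $H(f)$. By (13) and (21), their integrals against test functions are asymptotically equicontinuous in time. Along a subsequence, $z_n(t)\rightharpoonup\bar z(t)$ and $z_n^2(t)\rightharpoonup y(t)$ for every $t$. Both limits are weakly continuous solutions of $(\partial_t+\mathcal L)u=0$, so both are constant along orbits.

To apply Lemma 1 at fixed $(\mathbf R,t)$, we use the following velocity averaging theorem [22]. Let $u_n(\mathbf v,\mathbf R,t)$ be uniformly bounded and supported in a fixed compact set. Suppose that

$$
(\partial_t+\mathbf v\cdot\nabla_{\mathbf R})u_n=m_n+\nabla_{\mathbf v}\cdot\mathbf m_n ,
$$

with $m_n$ and $\mathbf m_n$ bounded sequences of measures. Then $\int u_n\,d\mathbf v$ is relatively compact in $L^1$.

By (21) and the Hahn-Banach theorem, $(\partial_t+\mathcal L)H(f_n)$ is locally a bounded measure plus the $\mathbf p$-divergence of one. In $\Omega$, the map $\mathbf p\mapsto\mathbf v=\nabla_{\mathbf p}E$ is a smooth change of variables for $\mathbf p\ne0$, because $dE/dp$ and $d^2E/dp^2$ are positive. In these variables the force term is the $\mathbf v$-divergence of a bounded function plus a bounded function. The theorem therefore applies after multiplication by a smooth cutoff.

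Passing to a subsequence, for almost every $(\mathbf R,t)$ with $\mathbf R\in\Omega$ we have $z_n\rightharpoonup\bar z$ as functions of $\mathbf p$, and $\int d\Gamma\,\mathfrak d_n\to0$. By Lemma 1, this convergence is strong. Thus $y=\bar z^2$ in $\Omega$. At almost every $(\mathbf R,t)$, either $\bar z=0$, or $\bar z$ has the form (19) with coefficients $\beta(\mathbf R,t)>0$ and $\mathbf b(\mathbf R,t)$.

So far these coefficients are only measurable. From a point $(\mathbf R,t)$, launch an orbit with momentum drawn from a smooth density on a small ball away from zero. Follow it for a short time $t'$, also drawn from a smooth density. The map from $(\mathbf p,t')$ to the space-time endpoint is a diffeomorphism, because the derivative of the final position with respect to $\mathbf p$ is $t'\nabla_{\mathbf p}^2E+O(t'^2)$. The endpoint therefore has a density that is continuous in $(\mathbf R,t)$ in the $L^1$ norm.

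Since $\bar z$ is constant along orbits, the indicator of the set where $\bar z=0$ equals its own average over endpoints. It is thus continuous, and hence constant on $\Omega\times\mathbb R$.

Suppose that $\bar z>0$. For $M$ large, locally uniformly in $(\mathbf R,t)$, the endpoint has $\beta\le M$ with positive probability. On such an orbit,

$$
\beta(\mathbf R,t)\,(E-cp)\le-\ln\bar z\le2ME .
$$

Since $E-cp$ is bounded below on the ball, $\beta$ and $\mathbf b$ are locally bounded.

We may now insert $-\ln\bar z=\beta E-\mathbf b\cdot\mathbf p$ into the streaming equation, in the sense of distributions. We use $E\nabla_{\mathbf p}E=(\epsilon+\lambda)\mathbf p/m$ and $E\nabla_{\mathbf R}E=\epsilon\nabla\lambda$. The parts odd and even in $\mathbf p$ give

$$
\frac{\epsilon+\lambda}{m}\,\mathbf p\cdot\nabla\beta=\mathbf p\cdot\partial_t\mathbf b, \tag{22}
$$

$$
(\epsilon^2+2\lambda\epsilon)\,\partial_t\beta-\frac{\epsilon+\lambda}{m}\,p_ip_j\partial_ib_j+\epsilon\,\mathbf b\cdot\nabla\lambda=0 . \tag{23}
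$$

Both are polynomial identities in $\mathbf p$. Equation (22) gives $\nabla\beta=0$ and $\partial_t\mathbf b=0$. The quartic terms of (23) give

$$
\partial_ib_j+\partial_jb_i=\delta_{ij}\,\partial_t\beta .
$$

Hence $\partial_t\beta$ is constant and $\mathbf b$ is an affine function of $\mathbf R$. But $|\mathbf b|\le\beta c$, and the sound speed vanishes on the whole condensate surface. An affine function that vanishes on an ellipsoid is zero. Therefore $\mathbf b=0$ and $\beta$ is constant.

We have found $\bar z=z_\beta$ and $y=z_\beta^2$ in $\Omega$. Both are constant along orbits, so the same equalities hold on $\mathcal A$ at every time. Thus $z_n(0)\to z_\beta$ in $L^2_{\rm loc}(\mathcal A)$. The energy bound controls the tails, so the convergence holds in $L^1(\mathcal A)$. By (12), the entropies converge as well.

This has two consequences. First, for each $\varepsilon>0$ there are $t_0,\eta>0$ with the following property. If $\int_{t-t_0}^{t+t_0}D<\eta$, then $z(t)$ is within $\varepsilon$ of some $z_\beta$ in $L^1(\mathcal A)$. Otherwise we could form a sequence contradicting what was just proved. By (ii), the times at which this condition fails, or at which the window leaves the interval of existence, have total length at most $2t_0(1+S_{\max}/\eta)$.

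Second, suppose that the solution exists for all $t>0$. Then $S(t)$ increases to a limit $S_\infty$, and $\int_0^\infty D\,dt<\infty$. Our argument applies to the time translates along any sequence of times tending to infinity. Every limit has entropy $S_\infty$, which determines $\beta$ uniquely. This proves our main result.

**Theorem 1.** *Let $f$ be a solution of (3) in a harmonic trap, with $\sigma=1$ or $\sigma=\sigma_\Lambda$.*

*(a) For every $\varepsilon>0$ there is a finite $\tau$, depending only on $\varepsilon$, $\mathcal E$ and the parameters of the trap and condensate, such that*

$$
\inf_{\beta}\int_{\mathcal A}\left|\frac{f(t)}{1+f(t)}-e^{-\beta E}\right|d\mathbf p\,d\mathbf R\le\varepsilon \tag{24}
$$

*throughout the interval of existence, except for a set of times of total length at most $\tau$.*

*(b) If $f$ exists for all $t>0$ and $S(0)>0$, there is a single $\beta\in(0,\infty)$ for which the integral in (24) tends to zero as $t\to\infty$. Moreover, $S(t)\to S[f_\beta]$ and $\int_{\mathcal A}Ef_\beta\le\mathcal E$.*

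The last inequality is Fatou's lemma. By Proposition 1, part (b) applies when $\sigma=\sigma_\Lambda$ to every initial distribution of finite norm (14) that does not vanish on $\mathcal A$.

If the three trap frequencies are rationally independent, $\mathcal A$ is the whole phase space up to a null set. Indeed, an orbit that stayed outside $\Omega$ would be a harmonic orbit, and by Kronecker's theorem it would come arbitrarily close to the trap center.

## VI. KOHN MODE AND ANGULAR MOMENTUM

In the Kohn mode, the condensate is displaced by $\boldsymbol\eta(t)$, with $\mathbf v_s=\dot{\boldsymbol\eta}$ and $E=E(\mathbf p,\mathbf R-\boldsymbol\eta)$. In the variable $\mathbf R-\boldsymbol\eta$, Eq. (1) is exactly (3). Theorem 1 therefore holds for oscillations of any amplitude. The rigidly oscillating distribution found by ITG attracts, on $\mathcal A$, every global solution.

Now let the trap be symmetric about an axis $\mathbf e$, and put $L=\mathbf e\cdot(\mathbf R\times\mathbf p)$. The total $L_0=\int_{\mathcal A}Lf$ is conserved, but the limit in Theorem 1 does not rotate.

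The angular momentum cannot escape to high energies. Every orbit in $\mathcal A$ visits $\Omega$, where $\mathbf R$ is bounded and $p^2\le2mE$. Since $L$ and $E$ are constant on orbits, $|L|\le C\sqrt E$ on $\mathcal A$. Hence energies above $E_+$ carry at most $C\mathcal E/\sqrt{E_+}$ of angular momentum.

On $E\le E_+$, Theorem 1 shows that $f\,1_{\{f\le K\}}$ converges in measure to $f_\beta1_{\{f_\beta\le K\}}$. It is bounded, and its limit is even in $\mathbf p$. Thus $\int_{\mathcal A}Lf\,1_{\{f\le K\}}\to0$, and we obtain:

**Theorem 2.** *In an axisymmetric trap, every solution covered by Theorem 1(b) satisfies*

$$
\lim_{t\to\infty}\int_{\mathcal A\cap\{f(t)>K\}}L\,f(t)\,d\mathbf p\,d\mathbf R=L_0\qquad\text{for every }K . \tag{25}
$$

Letting $K$ grow slowly with time, we see that all of $L_0$ is eventually carried by a set of vanishing phase-space volume. There is no threshold, because the local Landau velocity is zero at the condensate surface.

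## VII. CRITICAL MOMENTUM IN A UNIFORM GAS

In a uniform gas, $c$ is a positive constant and drifting equilibria exist. They can nevertheless carry only a limited momentum. In this section, densities are computed with the measure $d\mathbf p/(2\pi)^3$.

Let the momentum density be $P\mathbf e$, and put $p_\parallel=\mathbf p\cdot\mathbf e$. The quantity

$$
W=\mathcal E-cP=\int(E-cp_\parallel)f
$$

is positive and conserved. The fastest equilibrium allowed by (19) is the sonic distribution

$$
f^s_T=\left[e^{(E-cp_\parallel)/T}-1\right]^{-1},\qquad P_s(T)=\int p_\parallel f^s_T,\qquad W_s(T)=\int(E-cp_\parallel)f^s_T . \tag{26}
$$

For small $p$ and small angle $\theta$ to $\mathbf e$,

$$
E-cp_\parallel\simeq\tfrac12cp\,\theta^2+\gamma p^3,\qquad \gamma=\frac1{8m^2c}.
$$

The cubic term makes $P_s$ finite.

The function $W_s$ increases continuously from $0$ to $\infty$. The function $P_s$ also increases. To see this, pair $\mathbf p$ with $-\mathbf p$ and differentiate with respect to $T$, noting that $x/\sinh^2(x/2)$ is decreasing. We define the critical momentum by

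$$
P_c\big(W_s(T)\big)=P_s(T).
$$

For $T\ll mc^2$, we replace the angle by $x=(E-cp_\parallel)/T$ and scale $p$ by $(T/\gamma)^{1/3}$. Dominated convergence gives

$$
\begin{aligned}
P_s&\simeq\frac{T}{4\pi^2c}\int_0^\infty p^2dp\int_{\gamma p^3/T}^\infty\frac{dx}{e^x-1}=\frac{m^2T^2}{9},\\
W_s&\simeq\frac{T^2}{4\pi^2c}\int_0^\infty p\,dp\int_{\gamma p^3/T}^\infty\frac{x\,dx}{e^x-1}=\frac{\Gamma(\frac83)\zeta(\frac83)}{2\pi^2}\,\frac{m^{4/3}T^{8/3}}{c^{1/3}} .
\end{aligned} \tag{27}
$$

The first expression does not depend on the interaction strength. Eliminating $T$,

$$
P_c(W)\simeq\frac m9\left[\frac{2\pi^2}{\Gamma(\frac83)\zeta(\frac83)}\right]^{3/4}c^{1/4}\,W^{3/4}. \tag{28}
$$

A collimated beam of phonons with momentum $k\ll mc$ has $W\simeq\gamma k^2P$. For any given $P$, such a beam has $P>P_c(W)$ once $k$ is small enough.

We now show that every equilibrium $\bar f$ of the form (19), with $\beta>0$, obeys

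$$
\int(E-cp_\parallel)\bar f\le W\quad\Longrightarrow\quad\int p_\parallel\bar f\le P_c(W). \tag{29}
$$

Rotating $\mathbf b$ onto $\mathbf e$ raises the momentum along $\mathbf e$ and leaves the energy unchanged. We may therefore take the exponent of $\bar f$ to be $G=\beta(E-cp_\parallel)+\alpha p_\parallel$ with $\alpha\ge0$. Let $f^s$ be the sonic distribution with the same value of $\int(E-cp_\parallel)f$, and let $G^s$ be its exponent. The Bose function is decreasing, so

$$
0\le\int(G-G^s)(f^s-\bar f)=\alpha\int p_\parallel(f^s-\bar f).
$$

If $\alpha=0$, then $\bar f=f^s$. In either case (29) follows, since $P_c$ is increasing.

Conversely, every $P$ with $0\le P\le P_c(W)$ is attained by an equilibrium. As the drift velocity goes from $0$ to $c$ at fixed $W$, the momentum changes continuously from $0$ to $P_c(W)$.

It remains to find where an excess momentum goes. Take any sequence $f_n$ with fixed $\mathcal E$ and $P$, and with $D_n\to0$. By Lemma 1, a subsequence converges locally in measure to an equilibrium $\bar f$, possibly zero. We claim that nothing concentrates at nonzero momentum.

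If $f_3\ge2\max(f_1,f_2)$, then $\sigma\ge e^{-E_3}$ and $-J\ge f_3(1+f_1+f_2)/2$. It follows that

$$
\mathfrak d\ge\frac{\sigma J^2}{f_3(1+f_1)(1+f_2)}\ge\frac14e^{-E_3}f_3 .
$$

Otherwise, $f_j>f_3/2$ for $j=1$ or $2$, and $f_3\le\sqrt{2f_3f_j}$. With $a=\sqrt f\,1_{\{f>K/2\}}$, the two cases give

$$
f_3\,1_{\{f_3>K\}}\le4e^{E_3}\mathfrak d+\sqrt2\,a_3(a_1+a_2). \tag{30}
$$

Integrate (30) over the triads with $E_3\in[E_-,E_+]$ and $E_1\in[E_3/3,2E_3/3]$, and let $K=K_n\to\infty$. By (7), the left side bounds a constant times the integral of $f_n1_{\{f_n>K_n\}}$ over the shell $E_-\le E\le E_+$. The functions $a_n$ are bounded in $L^2_{\rm loc}$, and their supports have locally vanishing volume. They therefore tend weakly to zero, and by (15) the right side tends to zero. Since $K_n$ was arbitrary, $f_n\to\bar f$ in $L^1$ on every shell.

Momenta above $p_+$ carry at most $2m\mathcal E/p_+$ of the total momentum. Thus, for $0<\delta'<\delta$,

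$$
\int_{p<\delta}p\,f_n\ge P-\int_{p>\delta'}p_\parallel f_n\longrightarrow P-\int_{p>\delta'}p_\parallel\bar f .
$$

By Fatou's lemma, $\bar f$ satisfies the hypothesis of (29). Letting $\delta'\to0$, we see that the lower limit of the left side is at least $P-P_c(W)$.

Consequently, for given $\delta$ and $\varepsilon$, there is an $\eta>0$ such that $D\ge\eta$ for every distribution with $\int_{p<\delta}pf<P-P_c(W)-\varepsilon$. By (ii), a solution can spend a time at most $S_{\max}/\eta$ in such states.

**Theorem 3.** *In a uniform gas, a Planck equilibrium with given $W$ and $P\ge0$ exists if and only if $P\le P_c(W)$. Suppose that $P>P_c(W)$, and let $\delta,\varepsilon>0$. Then every solution, with $\sigma=1$ or $\sigma=\sigma_\Lambda$, satisfies*

$$
\int_{p<\delta}p\,f(t)\ge P-P_c(W)-\varepsilon \tag{31}
$$

*throughout its interval of existence, except for a set of times of total length at most $\tau(\delta,\varepsilon,\mathcal E,P)<\infty$.*

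For the original ITG equation, supercritical data of finite norm (14) thus either blow up in finite time or build up a phonon condensate at $\mathbf p=0$. With any cutoff $\Lambda$, the second alternative always holds.

## VIII. CONCLUSIONS

We have identified the possible final states of the ITG kinetic equation for distributions far from equilibrium. In a trap, the quasiparticles that meet the condensate relax to a Planck distribution at rest relative to it. The local equilibrium of ITG is incomplete as a description of the conserved quantities. It must be supplemented by a concentrated part whenever these quasiparticles carry a conserved angular momentum, or when a uniform gas has $P>P_c(W)$.

Several questions remain open. We have not proved that solutions with $\sigma=1$ exist for all times. The times $\tau$ come from compactness and are not explicit. Some energy may concentrate or escape to high momenta, so the final temperature is bounded by the initial entropy and energy but is not determined by them. Theorem 2 does not say where in phase space the angular momentum collects.

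Finally, highly occupied modes will eventually act back on the condensate, which we have held fixed. Beyond the semiclassical approximation, surface modes also have a nonzero critical rotation frequency [23]. It is natural to regard (25) as the kinetic precursor of vortex nucleation by a rotating thermal cloud [24], but establishing this would require the coupled condensate dynamics.

## APPENDIX

We first prove the bounds in (5). Put $e=E/2\lambda=q/(1-q^2)$. This function of $q$ is superadditive, so $e_3=e_1+e_2$ implies $q_3\le q_1+q_2$. Since $e=q+q^2e$,

$$
q_1+q_2-q_3=e_1(q_3^2-q_1^2)+e_2(q_3^2-q_2^2).
$$

If $q_1,q_2\le1/2$, the right side is at most $\frac{16}3q_1q_2q_3$. Otherwise, the left side is at most $\min(q_1,q_2)\le4q_1q_2q_3$. Thus $0\le q_1+q_2-q_3\le6q_1q_2q_3$, which gives (5).

We now prove Proposition 1, starting with $\sigma=1$. Using (7), write

$$
C_{12}=Q[f]-(\nu+B[f])f .
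$$

With azimuthal averages understood, and with $\mathbf p=\mathbf p_3$ in the integrals over $E_1$ and $\mathbf p=\mathbf p_1$ in those over $E_2$,

$$
\begin{aligned}
\nu&=\int_0^Ew_3\,dE_1,\\
B[f]&=\int_0^Ew_3(f_1+f_2)\,dE_1+2\int_0^\infty w_1f_2\,dE_2,\\
Q[f]&=\int_0^Ew_3f_1f_2\,dE_1+2\int_0^\infty w_1f_3(1+f_1+f_2)\,dE_2 .
\end{aligned}
$$

By (7), $\nu\asymp\lambda\sqrt E$ for $E\ge1$. The linear term of $Q$ therefore satisfies

$$
(1+E)^N\,2\int_0^\infty w_1f_3\,dE_2\le\frac{C\lambda(1+E)}{(N-1)\sqrt{E+\lambda}}\,\|f\|\le\frac{\nu+1}4\,\|f\| ,
$$

once $N$ is large. We also take $N\ge8$. Because $w_i$ is bounded, the quadratic terms of $Q$ are bounded bilinear maps in the norm (14), and $B[f]\le C\|f\|$.

Given $f\ge0$, define $\tilde f\ge0$ by solving

$$
(\partial_t+\mathcal L+\nu+B[f])\tilde f=Q[f],\qquad\tilde f(0)=f_0,
$$

along orbits. The weight $(1+E)^N$ is constant on orbits, and $\int_0^t\nu\exp(-\int_{t'}^t\nu)\,dt'\le1$. For small $t$, the map $f\mapsto\tilde f$ thus preserves the ball of radius $2\|f_0\|$. Its Lipschitz constant there is at most $\frac14+Ct(1+\|f_0\|)$. The fixed point exists for a time that depends only on $\|f_0\|$, which proves the alternative in Proposition 1.

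For $\sigma=\sigma_\Lambda$, we put $\sigma$ inside each integral. The collision term is then locally Lipschitz in the unweighted supremum norm. It is bounded by $C_\Lambda e^{-E/2}(X+X^2)$, where $X(t)$ is the supremum of $f$ up to time $t$. The same iteration gives a local solution, and (14) stays finite as long as $X$ does.

To bound $X$, consider a point at which $f\ge2X/3$.

1) In triads where this point is $\mathbf p_3$, we have $f_3\ge X/2\ge f_1f_2/(f_1+f_2)$. Hence $J\le0$, and these collisions lower $f$.

2) In triads where it is $\mathbf p_1$, we have $2\max(f_1,f_2)-f_3\ge X/3$. Hence $\sigma\le3\Lambda e^{\Lambda-E_3}/X$, while $-J\le X(1+2X)$.

Thus $df/dt\le C_\Lambda(1+X)$ along an orbit whenever $f\ge2X/3$. It follows that

$$
X(t)\le X(0)+\tfrac23X(t)+C_\Lambda\int_0^t(1+X)\,dt' .
$$

By Gronwall's inequality, $X$ is finite at all times.

It remains to check (i)–(iii). For these solutions $|J|\le C(1+E_3)^{-N}$ on compact time intervals, so all collision integrals converge absolutely. Properties (i) and (iii) follow from (4) and the invariance of phase-space volume.

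For (ii), put $\omega=\eta e^{-E}$ and $z^\omega=(f+\omega)/(1+f)$, and differentiate the integral over $\mathcal A$ of

$$
(1+f)\ln(1+f)-(f+\omega)\ln(f+\omega)+\omega\ln\omega .
$$

The production density is $\sigma J\ln(z_1^\omega z_2^\omega/z_3^\omega)$. Replacing $J$ by $\Pi(z_1^\omega z_2^\omega-z_3^\omega)$ makes it nonnegative. This replacement changes $J$ by $O(\eta(1+E_3)^{-N})$, while the logarithm is $O(1+|\ln\eta|+E_3)$. The total error is $O(\eta|\ln\eta|)$. Letting $\eta\to0$ and using Fatou's lemma gives (ii).
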